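\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{P_{6,10}}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\setminus}
\newcommand{\ed}[1]{\mathbin{\overset{#1}{-}}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Coxeter six-dimensional polytopes with ten facets, by hand]
{Compact hyperbolic Coxeter six-dimensional polytopes with ten facets: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mcleod recently proved, by a large computer search, that Bugaenko's polytope $\PP$
is the only compact hyperbolic Coxeter $6$-polytope with $10$ facets. We give a
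proof by hand. It follows the edges that leave a few well-chosen faces, and it uses
only Vinberg's theory, the lists of elliptic and Lann\'er diagrams, and the
combinatorics of simple $k$-polytopes with at most $k+3$ facets. The combinatorial
types with ten facets are never enumerated.
\end{abstract}

\maketitle

\section{Introduction}

A convex polytope in $\HH^d$ is a \emph{Coxeter polytope} if each of its dihedral
angles is $\pi$ divided by an integer. This paper concerns the compact ones.

Those with at most $d+3$ facets are known from the work of Lann\'er \cite{La},
Kaplinskaja \cite{Ka}, Esselmann \cite{Es94,Es96} and Tumarkin \cite{Tu}. For $d+4$
facets, the dimensions $d\ge7$ were settled by Felikson and Tumarkin \cite{FT}, and
$d=4,5$ by Burcroff \cite{Bur} and by Ma and Zheng \cite{MZ4,MZ5}. Mcleod \cite{Mc}
finished the classification with the following theorem.

\begin{theorem}\label{thm:main}
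Bugaenko's polytope $\PP$ (Figure~\ref{fig}) is, up to isometry, the only compact
hyperbolic Coxeter $6$-polytope with $10$ facets.
\end{theorem}

The existence of $\PP$ was already known (\cite{Bug}; see \cite[Fig.~5]{Bur}), so
the issue is uniqueness. The proof in \cite{Mc}, the only one we know of, extracts
$387$ combinatorial types from a database of $14{,}309{,}547$ order types. It then
refutes $158{,}202$ labellings by machine and certifies the search with a SAT
solver. It also needs the partly computer-assisted theorem that such a polytope has
two pairs of disjoint facets \cite{FT0,FT1}. We use none of this.

Our proof considers a connected elliptic subdiagram $S$ that lies in no larger one.
At most three nodes are joined to $S$, and every edge of the polytope leaving the
face of $S$ must end on one of the corresponding facets (\S\ref{sec:closed}). Three
facets are rarely enough. In \S\S\ref{sec:restr}--\ref{sec:four} this shows that
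the smallest dihedral angle is $\pi/5$ and that the diagram contains $H_4$. It also
shows that every $H_4$ has a neighbour of one of four explicit kinds, and from this
the diagram is reconstructed in \S\ref{sec:class}. The argument is a case analysis,
but all of it is written here. Every decimal is the rounded value of an explicit
expression.

Several tools are borrowed. Good and bad neighbours, the bound of three bad
neighbours, and the use of subdiagrams without good neighbours come from Felikson
and Tumarkin \cite{FT,FT0,FT1}, who build on Borcherds \cite{Bo} and Allcock
\cite{Al}. The quantity $\tau$ below is a rescaling of Vinberg's local determinant
\cite{Vi84}, and identities like that of Lemma~\ref{lem:tau}(a) drive the searches
in \cite{FT0,FT1}. Part of Case~3 of Proposition~\ref{prop:edge} reproves a
fragment of \cite{Es96}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $P\subset\HH^6$ is a compact Coxeter polytope with $10$ facets and
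$\Sigma$ is its Coxeter diagram. We identify a facet with its node and with its
outward normal in $\RR^{6,1}$, scaled so that $\langle x,x\rangle=2$. Put
$c_{xy}=-\langle x,y\rangle$.

If $x$ and $y$ meet at angle $\pi/m$, then $c_{xy}=2\cos(\pi/m)$. For $m=2$ the
nodes are unjoined, written $x\perp y$. Otherwise they span an \emph{ordinary} edge
$x\ed{m}y$ with \emph{label} $m$, called \emph{simple} if $m=3$ and \emph{multiple}
if $m\ge4$. The labels $3,4,5$ give $c_{xy}=1,\sqrt2,\ph$, where
$\ph=(1+\sqrt5)/2$. Disjoint facets span a \emph{dashed} edge, which has $c_{xy}>2$
and no label. A set $J$ of nodes is identified with the subdiagram it induces. It is
\emph{elliptic} if its Gram matrix $G_J$ is positive definite.

\begin{proposition}[Vinberg \cite{Vi84,Vi85}]\label{prop:vin}
The polytope $P$ is simple and is determined up to isometry by its Gram matrix. The
diagram $\Sigma$ is connected and has no parabolic subdiagram. A set of facets has
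a common point if and only if it is elliptic. A minimal non-elliptic subdiagram $L$
is a Lann\'er diagram and has signature $(|L|-1,1)$. Any two disjoint Lann\'er
subdiagrams are joined by an edge.
\end{proposition}

We use the classical lists \cite{La,Vi85} without further comment. The connected
elliptic diagrams are $A_k$, $B_k$, $D_k$, $E_6,E_7,E_8$, $F_4$, $H_3,H_4$ and the
single ordinary edges. Each is a tree with at most one multiple edge or one branch
node, and never both. We number
\[
B_k:\ 1\ed42-\dots-k,\qquad H_k:\ 1\ed52-\dots-k,\qquad F_4:\ 1-2\ed43-4 .
\]
The Lann\'er diagrams are the following.
\begin{itemize}
\item Order $2$: the dashed edge.
\item Order $3$: the \emph{triangles} $(p,q,r)$ with $1/p+1/q+1/r<1$. These are
paths when $p=2$. The \emph{apex} of $(3,3,r)$ is the node on both simple edges.
\item Order $4$: the paths $[3,5,3]$, $[5,3,4]$, $[5,3,5]$, the fork $[5,3^{1,1}]$,
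and the cycles $(3,p,3,q)$ with $3\le p\le q\le5$, $q\ge4$. Each contains at least
two subdiagrams of type $H_3$ or $B_3$, so each of its nodes lies in one.
\item Order $5$: the paths $[5,3,3,p]$ with $p=3,4,5$, the fork $[5,3,3^{1,1}]$,
and the cycle $(3,3,3,3,4)$.
\end{itemize}

\begin{proposition}[{\cite[Ch.~6]{Gr}}]\label{prop:gale}
A simple $k$-polytope with $k+2$ facets has exactly two missing faces (minimal sets
of facets with empty intersection), and they partition the facets. The facets of a
simple $k$-polytope with $k+3$ facets split into non-empty, cyclically ordered
classes $X_1,\dots,X_{2r+1}$, such that the missing faces are the unions of $r$
consecutive classes. For $r=2$ all class sizes occur.
\end{proposition}

\begin{lemma}\label{lem:sphere}
No nine nodes of $\Sigma$ split into five non-empty, cyclically ordered classes so
that the Lann\'er diagrams among them are exactly the unions of two consecutive
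classes.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:gale}, their elliptic subsets would form a simplicial
$5$-sphere. It would be properly contained in the $5$-sphere dual to $P$.
\end{proof}

\subsection{Bad neighbours}
Let $J$ be elliptic. A node $x\notin J$ is \emph{compatible} with $J$ if $J\cup x$
is elliptic, and is a \emph{neighbour} of $J$ if it is joined to $J$. A neighbour
is \emph{good} if it is compatible with $J$, and \emph{bad} otherwise. If $|J|\le5$,
the face of $J$ has at least $7-|J|$ facets, so \emph{$J$ has at most three bad
neighbours}.

For $J$ elliptic and $L$ Lann\'er put
\[
\tau_J(x)=\sum_{i,j\in J}(G_J^{-1})_{ij}c_{xi}c_{xj}-2,\qquad
q_L(x)=-\sum_{i,j\in L}(G_L^{-1})_{ij}c_{xi}c_{xj}.
\]
The entries of $-G_L^{-1}$ are positive, as are those of $G_J^{-1}$ for connected
$J$. So both quantities increase with the $c_{xi}$.

\begin{lemma}\label{lem:tau}
Let $x$ be a bad neighbour of $J$. Then $\tau_J(x)>0$, and the following hold.
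\begin{enumerate}
\item[(a)] If $L\perp J$ is Lann\'er, then $\tau_J(x)\le q_L(x)$, with equality
when $|J|+|L|=7$. In particular $x$ is joined to $L$. If it is joined only to
$v\in L$, then $q_L(x)=c_{xv}^2/\tau_{L\sm v}(v)$.
\item[(b)] Let $K\perp J$ be elliptic with a bad neighbour $v$, and suppose
$x\perp K$ and $v\perp J$. Then $c_{xv}^2\ge\tau_J(x)\tau_K(v)$, with equality when
$|J|+|K|=6$.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection $x'$ of $x$ to $J^\perp$ has square $-\tau_J(x)$. This is negative
because $J\cup x$ is indefinite. The projection of $x$ to $(J\cup L)^\perp$ has
square $q_L(x)-\tau_J(x)$, and that space is positive definite of dimension
$7-|J|-|L|$. The last formula in (a) is Cramer's rule. Part (b) is the reversed
Cauchy--Schwarz inequality for $x'$ and the projection of $v$, both timelike
vectors in $(J\cup K)^\perp$.
\end{proof}

\subsection{Numerical values}\label{sec:values}
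For an edge $st$ with $c_{st}=\gamma$, $c_{xs}=\alpha$ and $c_{xt}=\beta$,
\begin{equation}\label{eq:edge}
\tau_{\{s,t\}}(x)=\frac{2(\alpha^2+\beta^2+\alpha\beta\gamma)}{4-\gamma^2}-2 .
\end{equation}
A bad neighbour of an edge of label $4$ or $5$ therefore has $\tau\ge0.618$ or
$\tau\ge0.894$, respectively. For a bad neighbour $x$ of a larger diagram we need
the following.
\begin{itemize}
\item[$H_4$:] The diagonal of $G^{-1}$ is $(27.4,\,41.1,\,18.944,\,2\ph^2)$, and
its $(3,4)$ entry is $9.472$. If $x$ is joined only to $4$, with label $3,4,5$,
then $\tau=2\ph,\ 8.47,\ 11.71$. If it is joined only to $3$, simply, then
$\tau=16.944$. Otherwise $\tau>13$, and $\tau>18$ if no label exceeds $5$.
\item[$F_4$:] The diagonal is $(2,6,6,2)$, and the $(1,4)$ entry is $\sqrt2$. As
parabolic diagrams are excluded, $\tau\ge2\ph$. If no label exceeds $7$, then
$\tau\in\{2\ph,\,4,\,4.494,\,4.828\}$ or $\tau>5$.
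\item[$H_3$:] The diagonal is $(3.927,\,5.236,\,1.809)$. So $\tau=\ph$ if $x$
extends $H_3$ to $[5,3,4]$, and $\tau>1.92$ otherwise.
\item[$B_k$:] The $(1,1)$, $(1,j)$ and $(i,j)$ entries are $k/2$, $(k+1-j)/\sqrt2$
and $k+1-j$, for $2\le i\le j$. Suppose no label of $B_k\cup x$ exceeds $4$. For
$B_3$ we get $\tau\ge\frac12+\sqrt2=1.914$, the value for the cycle $(3,3,3,4)$.
For $B_4$ we get $\tau>2$, and $\tau>2\ph$ if $x$ is joined to $1$ and $B_4\cup x$
is not Lann\'er.
\end{itemize}

For a triangle $L=\{a,b,c\}$ with $c_{bc}=\alpha$, $c_{ca}=\beta$, $c_{ab}=\gamma$,
\begin{equation}\label{eq:tri}
q_L(x)=\frac1D\sum_{\rm cyclic}\bigl[(4-\alpha^2)c_{xa}^2
+2(2\gamma+\alpha\beta)c_{xa}c_{xb}\bigr],\quad
D=2(\alpha^2+\beta^2+\gamma^2+\alpha\beta\gamma)-8 .
\end{equation}
The least value of $D$ is $0.494$, attained by $(2,3,7)$. Hence
\begin{equation}\label{eq:single}
q_L(x)<8.2\quad\text{if $x$ is joined to the triangle $L$ by one simple edge only.}
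\end{equation}

\begin{table}[ht]
\centering\small
\caption{Values of $q_L(x)$ when all edges from $x$ to $L$ are simple.}\label{tab}
\begin{tabular}{llll}
\toprule
$L$ & $D$ & $x$ joined to one node & $x$ joined to two nodes\\
\midrule
$(2,4,5)$ & $1.236$ & middle $2\ph$; $5$-end $\ph$; $4$-end $1.118$ & at least $6.43$\\
$(2,5,5)$ & $2.472$ & middle $\ph$; end $0.559$ & both ends $2\ph$; otherwise $4.80$\\
$(3,3,4)$ & $2.828$ & apex $0.707$; other $1.061$ & at least $4.18$\\
$(3,3,5)$ & $4.472$ & apex $0.309$; other $0.671$ & with apex $2.60$; without $2\ph$\\
other, labels $\le5$ & $\ge6$ & at most $0.5$ & \\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:tri}
Suppose no label exceeds $5$. Let $x$ be joined to a triangle $L$ and compatible
with at least two of its three pairs of nodes.
\begin{enumerate}
\item[(a)] We have $q_L(x)<16$, and $q_L(x)<4.3$ if $x$ is joined to only one node.
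\item[(b)] If $q_L(x)=2\ph$, then $L$ and the edges from $x$ to $L$ are of one of
four kinds:
\[
\begin{array}{ll}
\mathrm{I}:\ b\ed5a\ed4c,\ \ x-a; &
\mathrm{II}:\ a\ed5b\ed4c,\ \ x\ed4a;\\[3pt]
\mathrm{III}:\ (3,3,5)\text{ with }a\ed5b,\ \ a-x-b;\qquad &
\mathrm{IV}:\ a\ed5b\ed5c,\ \ a-x-c.
\end{array}
\]
\item[(c)] If $x$ is compatible with all three pairs and $q_L(x)>\sqrt2$, then
either $L=(3,3,4)$ and $x$ is joined to the apex with label $5$, or $L$ is a path
and $x$ is joined simply to a node on an edge of label $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Elliptic diagrams contain no cycle, so $x$ is joined to at most two nodes. If it is
joined to one, then $q_L(x)$ is $1$, $2$ or $\ph^2$ times the entry of
Table~\ref{tab}. At the middle of a path the factor must be $1$. This gives the
bound $4.3$ and kinds I and II.

Let $x$ be joined to two nodes $a,b$. By monotonicity, the first four rows of the
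table give $2\ph$ only in kinds III and IV; the entry $2.60$ exceeds $3.57$ as soon
as one edge at $x$ is not simple. Any other $L$ is a cycle with at least two
multiple edges, so we may assume $bc$ is multiple. Then $xb$ is simple, and $xa$ is
simple unless $ac$ is. For $(3,4,4)$ this leaves the values $2$, $2.25$, $3.17$,
$3.66$. For the rest, $D>7.8$ and the sum in \eqref{eq:tri} is below $24$, so
$q_L(x)<2\ph$. This proves (b).

For every cycle the sum in \eqref{eq:tri} is below $38$ and $D>2.8$. For a path,
one of the two edges at $x$ is simple, and an edge to the middle is always simple.
The maximum is then $15.94$, attained on $(2,4,5)$. This proves (a).

In (c), if $L$ is a cycle then $x$ is joined to one node, and simply unless that
node is an apex. If $L$ is a path, all edges from $x$ to $L$ are simple. The claim
now follows from the table.
\end{proof}

\section{Closed subdiagrams}\label{sec:closed}

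Call a connected elliptic subdiagram $S$ with $2\le|S|\le4$ \emph{closed} if it has
no good neighbour. For example, $H_4$, $F_4$ and edges of label at least $6$ are
always closed. Let $B=B(S)$ be the set of neighbours of $S$, and let
$N=N(S)=\Sigma\sm(S\cup B)$. Thus $1\le|B|\le3$.

The face $Q$ of $S$ has dimension $6-|S|$, and its facets are the nodes of $N$. Its
vertices are the elliptic sets $V\subset N$ with $|V|=6-|S|$. If $|B|=3$, then $Q$
is a simplex and $N$ is Lann\'er. If $|B|=2$, then $N$ is the disjoint union of its
only two Lann\'er subdiagrams. By Lemma~\ref{lem:tau}, \emph{every node of $B$ is
joined to every Lann\'er subdiagram of $N$}.

A \emph{cell} is a pair $(s,V)$, where the \emph{row} $s$ is a node of $S$ and the
\emph{column} $V$ is a vertex of $Q$. When $N$ is Lann\'er, ``column $v$'' means
$V=N\sm v$. The set $(S\sm s)\cup V$ defines an edge of $P$ with one end at
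$S\cup V$. So exactly one node $x\ne s$ is compatible with it, and $x\in B$. We say
that $x$ \emph{covers} the cell, and that $x$ \emph{fills} a column if it covers
all its cells. We shall play the following fact against the lists of
\S\ref{sec:prelim}: \emph{the at most three nodes of $B$ cover all the cells.}

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item[(a)] If $x$ covers a cell in every row, then $S\cup x$ is Lann\'er.
\item[(b)] If $x$ fills $V$, then $V\cup\{x,s\}$ is elliptic for all $s\in S$. If
moreover $x$ is joined to two nodes of $V$, then the component of $x$ in $V\cup x$
has only simple edges.
\item[(c)] Let $B=\{x,y\}$, and let $J\subset N$ define an edge of $Q$ with ends
$V,V'$. If $x$ covers $(s,V)$ and $y$ covers $(s,V')$, then
$(S\sm s)\cup J\cup\{x,y\}$ is elliptic.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from the definitions; in (b), $x$ becomes a branch node
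when we add a node $s$ joined to it. In (c), the polygon defined by
$(S\sm s)\cup J$ has consecutive sides $x$, $V\sm J$, $s$, $V'\sm J$, $y$ and no
others. So $x$ and $y$ are adjacent sides.
\end{proof}

Suppose that $|S|=4$ and $|B|\le2$, so that $Q$ is a quadrilateral or a pentagon.
Fix $x\in B$ and put $\tau=\tau_S(x)$. Let $\bar n$ be the projection of $n\in N$
to the Euclidean plane $(S\cup x)^\perp$. Take the Klein model of the plane of $Q$,
centred at the projection of $x$. In it the $\bar n$ are outward normals of the
Euclidean polygon $Q$. Write the exterior angle at a corner $nn'$ as
$90^\circ+\delta(nn')$. Then
\begin{equation}\label{eq:delta}
\langle\bar n,\bar n'\rangle=\langle n,n'\rangle+\frac{c_{xn}c_{xn'}}\tau,\qquad
\sin\delta(nn')=\frac{c_{nn'}-c_{xn}c_{xn'}/\tau}
{\sqrt{(2+c_{xn}^2/\tau)(2+c_{xn'}^2/\tau)}} .
\end{equation}
The sum of the $\delta$'s is $0$ for a quadrilateral and $-90^\circ$ for a
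pentagon.

\begin{lemma}\label{lem:polygon}
Let $\tau\ge2\ph$, and let $nn'$ be a corner compatible with $x$. If $n$ and $n'$
are joined, then $\delta>24.9^\circ$. If both are joined to $x$, then
$-11.4^\circ<\delta<0$, and $\delta>-7.7^\circ$ when both edges are simple.
Otherwise $\delta=0$. Moreover, $x$ is not compatible with all corners.
\end{lemma}
\begin{proof}
The bounds follow from \eqref{eq:delta}. The extreme cases have $\tau=2\ph$, with
$\{x,n,n'\}$ of type $H_3$, or of type $A_3$ for the bound $-7.7^\circ$. Suppose
all corners are compatible with $x$. A pentagon is impossible, since
$5\cdot11.4<90$. In a quadrilateral the two dashed edges are joined, so the sides
at some corner are joined. One of these two sides is unjoined to $x$, so at most
two $\delta$'s are negative. The sum is then positive.
\end{proof}

\section{Restrictions}\label{sec:restr}

\subsection{The subdiagrams \texorpdfstring{$H_4$ and $F_4$}{H4 and F4}}

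\begin{proposition}\label{prop:three}
Every subdiagram $S$ of type $H_4$ or $F_4$ has exactly three neighbours. So $N(S)$
is a triangle, and in particular has no dashed edge.
\end{proposition}
\begin{proof}
Suppose $|B|\le2$. By Lemma~\ref{lem:polygon} no node covers a whole row. So
$B=\{x,y\}$, and both nodes cover cells in every row. By Lemma~\ref{lem:cells},
$S\cup x$ and $S\cup y$ are Lann\'er, and each $(S\sm s)\cup\{x,y\}$ is elliptic.
For $F_4$ this fails, because $x$ and $y$ are both joined to $1$ and $4$. For $H_4$
it forces $\{2,3,4,x,y\}$ to be $D_5$. So $x\perp y$, and we may assume that $x$ is
joined simply to $4$, and $y$ simply to $4$ or to $3$.

Call a side $n$ of $Q$ \emph{mixed} if its corners are covered in row $1$ by
different nodes. Then $\{2,3,4,x,y,n\}$ is elliptic, so $n$ is joined to at most
one of $x,y$, and simply. Exactly two sides are mixed, since the edge
$\{2,3,4,x,y\}$ of $P$ has only two ends.

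Suppose one node covers three corners in row $1$, and compute $\delta$ for that
node. At these corners $\delta>-7.7^\circ$, since a node joined to both sides is a
branch node. The fourth corner $nn'$ has mixed sides and is not compatible with the
node. So either both sides are joined to the node and $c_{nn'}\ge\sqrt2$, or one is
and $nn'$ has label at least $7$. In both cases $\delta(nn')>28^\circ$, and the sum
is positive, which is impossible.

So the mixed sides are opposite. Call them $b,b'$, and let $x$ cover the corners
$ab$ and $ab'$ in row $1$. Both $x$ and $y$ are joined to the dashed edge $bb'$, so
we may assume $x-b$, $y-b'$, $x\perp b'$ and $y\perp b$. The eight vectors
$S\cup\{x,y,b,b'\}$ are linearly dependent. Eliminating $S$, and then $x$ and $y$,
from their Gram matrix gives
\[
(c_{bb'}\Delta-k)^2=(2\Delta-\tau_S(x))(2\Delta-\tau_S(y)),\qquad
\Delta=k^2-\tau_S(x)\tau_S(y).
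\]
Here $k=(G_S^{-1})_{4j}$, and $j\in S$ is the node joined to $y$. For $j=3$ we get
$c_{bb'}=1.971$, although $bb'$ is dashed. For $j=4$ we get $c_{bb'}=2.118$. Then
\eqref{eq:delta}, applied to $x$, shows that $\bar b$ and $\bar b'$ make an angle
of $170.3^\circ$. So $\delta(ab)+\delta(ab')=\pm9.7^\circ$. But $x\perp b'$, so by
Lemma~\ref{lem:polygon} this sum lies in $(-7.7^\circ,0]$ or exceeds $17^\circ$.
\end{proof}

A \emph{key} of a subdiagram $S$ of type $H_4$ is a neighbour that is joined to $S$
only by a simple edge to the last node $4$, and is joined to $N(S)$ as in one of
the kinds I--IV of Lemma~\ref{lem:tri}.

\begin{proposition}\label{prop:key}
If no label exceeds $5$, then every subdiagram $S$ of type $H_4$ has a key.
\end{proposition}
\begin{proof}
Let $N=\{a,b,c\}$. Suppose some $x$ covers a cell in row $1$ and is compatible with
two pairs of $N$. Then $\tau_S(x)=q_N(x)<16$, so $x$ is joined in $S$ only to $4$,
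by an ordinary edge. If that edge were multiple, $x$ would be unjoined to the
column of its cell. This would give $8.47\le\tau_S(x)=q_N(x)<4.3$. So the edge is
simple, $q_N(x)=2\ph$, and $x$ is a key.

Otherwise row $1$ is covered by three nodes $x_a,x_b,x_c$, where $x_n$ is
compatible only with the pair $N\sm n$. Then $x_n$ fills column $n$, so it is
joined to $3$ or $4$ by Lemma~\ref{lem:cells}(a). Put $J=\{2,3,4\}$. If
$J\cup\{x_n,x_{n'}\}$ is elliptic, it is $D_5$. This cannot hold for all three
pairs, since $\Sigma$ contains no $\widetilde D_4$ or $\widetilde D_5$. Say
$J\cup\{x_b,x_c\}$ is not elliptic.

The polygon $J\cup a$ has consecutive sides $x_b,c,1,b,x_c$, and its only other
possible side is $x_a$. So $x_a$ is a side, adjacent to $x_b$. In the same way,
$x_b$ is not a side of $J\cup b$, and $x_c$ is not a side of $J\cup c$. Hence
\[
J\cup\{x_a,x_b,a\},\qquad J\cup\{x_a,x_c,b\},\qquad J\cup\{x_a,x_b,c\}
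\]
are elliptic, and all edges from $x_a$ to $N$ are simple. As $x_a$ is compatible
only with $\{b,c\}$, it is joined to all of $a,b,c$, and $b\perp c$. Now
\eqref{eq:tri} gives $q_N(x_a)=19.49$ or $10.09$. But $\tau_S(x_a)$ is $2\ph$ or
$16.944$, a contradiction.
\end{proof}

\subsection{The largest label}

\begin{proposition}\label{prop:edge}
Let $m\ge4$ be the largest label of $\Sigma$. Then every edge of label $m$ has a
good neighbour. In particular $m\le5$.
\end{proposition}
\begin{proof}
Suppose $S=\{s,t\}$ has label $m$ and is closed, and put $\gamma=c_{st}$. By
\eqref{eq:edge}, each $x\in B$ has $\tau_S(x)\ge\sqrt2$, apart from the values
$0.894$ for $m=5$ and $0.65597$ for $m=7$. We first prove:
\begin{itemize}
\item[$(*)$] If $V\subset N$ has type $H_4$ or $F_4$, then exactly one $x\in B$ is
unjoined to $V$, and $xv$ is dashed for every $v\in N\sm V$.
\end{itemize}
All $4-|B|$ nodes of $N\sm V$ are neighbours of $V$, so the first claim is
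Proposition~\ref{prop:three}. By Lemma~\ref{lem:tau}(b),
$c_{xv}^2=\tau_S(x)\tau_V(v)$. This exceeds $4$ if $\tau_S(x)\ge\sqrt2$, and it
exceeds $\ph^2$ if $m=5$. In the exceptional case with $m=7$ it is $2.123$,
$2.624$, $2.948$, $3.167$ or more than $3.27$. The labels $3,\dots,7$ give instead
$1$, $2$, $2.618$, $3$, $3.247$. This proves $(*)$.

\step{Case 1: $B=\{x\}$.}
Here $x$ fills every column. Let $M$ be the set of nodes of $N$ joined to $x$. It
meets every Lann\'er subdiagram of $N$, so $N\sm M$ is elliptic and $|M|\ge3$. Two
nodes of $M$ span a dashed edge or are unjoined. Among any three there is a dashed
edge, by Lemma~\ref{lem:cells}(b), since no elliptic diagram has a node of valency
$4$.

Apply Proposition~\ref{prop:gale} to $Q$. The last remark excludes $r=1$ and
$r\ge3$. So $r=2$, and after rotating the classes, $M$ contains nodes $d\in X_1$,
$e\in X_2$ and $b\in X_4$. The dashed edge among them must be $de$, so
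$|X_3|+|X_4|+|X_5|=5$. Every proper subset of $X_3\cup X_4$ is compatible with $d$.
By Lemma~\ref{lem:cells}(b), $b$ lies in no $H_3$ or $B_3$ inside $X_3\cup X_4$, so
$|X_3\cup X_4|\le3$. Likewise $|X_4\cup X_5|\le3$, and therefore $X_4=\{b\}$.
Choose $a\in X_3$ and $c\in X_5$ joined to $b$. Then $\{a,b,c,d\}$ is a vertex of
$Q$. Adding $x$ and a node of $S$ joined to $x$ creates two branch nodes, $b$ and
$x$, against Lemma~\ref{lem:cells}(b).

\step{Case 2: $B=\{x,y\}$, and $N$ consists of a Lann\'er diagram $L$ of order $4$
and a dashed edge $nn'$.}
Say $n$ is joined to $L$. Choose distinct subdiagrams $F=L\sm v$ and $F'=L\sm v'$
of type $H_3$ or $B_3$, with $n$ joined to $F$. If $F\cup n$ is $H_4$ or $F_4$,
then by $(*)$ we may assume $xv$ is dashed. So $y$ fills all columns containing
$v$.

Otherwise $F\cup n$ is $a\ed4b-c-n$. Then $v$ is joined to $c$, and simply, because
$\{b,c,v,n\}$ is elliptic. So $L=(3,3,3,4)$ and $v'=c$. Let $x$ cover a cell in
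column $F\cup n$. Then $x\perp F$, so $c_{xv}^2\ge0.65\cdot1.91>1$. Thus $x$ is
compatible with neither $F'$ nor $\{a,v,v'\}$, and $y$ fills all columns containing
either set.

In both situations we apply Lemma~\ref{lem:cells}(b) to $y$, which is joined to $n$
or $n'$. It shows that $y\perp F'$, that $yv'$ is simple, and that the edges of $L$
at $v'$ are simple. So $F'$ is $H_3$ or $L=(3,3,3,4)$, and $\tau_{F'}(v')\ge\ph$.
Then $\tau_S(y)\le q_L(y)\le1/\ph<0.65$, a contradiction.

\step{Case 3: $B=\{x,y\}$, and $N$ consists of two triangles $L_1,L_2$.}
Let $u_1u_2$ be an edge with $u_i\in L_i$. Adding a node of $L_i$ joined to $u_i$,
for $i=1,2$, gives an elliptic path on four nodes.

Suppose $N$ contains no $H_4$ or $F_4$. Then every such edge $u_1u_2$ is simple,
and the edges of $L_i$ at $u_i$ have labels at most $4$. A triangle with two such
nodes is a cycle. So a second edge between $L_1$ and $L_2$ would create a cycle
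inside a vertex of $Q$, and $u_1u_2$ is the only one. Lemma~\ref{lem:tau}(a) with
$J=S\cup(L_1\sm u_1)$ gives
$\tau_{L_1\sm u_1}(u_1)\,\tau_{L_2\sm u_2}(u_2)=1$. By \eqref{eq:edge}, each factor
is $0.656$, $0.894$, $0.943$, $1.414$ or at least $2$. No two such numbers have
product $1$.

So by $(*)$ we may assume that $y$ fills all columns but one. Let $y$ be joined to
$w_i\in L_i$. Any three nodes meeting both triangles lie in two columns, hence in
one filled by $y$. By Lemma~\ref{lem:cells}(b), the edges of $L_i$ at $w_i$ are
simple. So the edge $L_i\sm w_i$ is multiple, with label at least $7$ if $L_i$ is a
path. These two multiple edges lie in one vertex of $Q$ and are thus unjoined, so
we may assume $u_1=w_1$. The node $u_2$ is not on an edge of label at least $7$, so
it equals $w_2$ or is joined to it. Then $\{y,w_1,u_2,w_2\}$ contains a cycle, a
contradiction.

\step{Case 4: $B=\{x,y,z\}$, and $N$ is the cycle, the fork or $[5,3,3,5]$.}
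Let $N$ be the cycle, consisting of $F_4=\{1,2,3,4\}$ and a node $5$. By $(*)$,
$x5$ is dashed, and $y,z$ are joined to $F_4$. A node $y$ covering a cell in column
$1$ is unjoined to $2,3,4$, so it is joined to $1$. Either it is also joined to
$5$, or $c_{y1}\ge\ph$, since $\widetilde F_4$ and $\widetilde C_3$ are excluded.
In both cases $y$ covers nothing in column $2$. By symmetry, a cell in column $4$
is covered by $z$, which is joined to $4$ and not to $1$, and is joined to $5$ or
has $c_{z4}\ge\ph$. So $z$ covers nothing in column $2$ either, and that column is
not covered.

The other two diagrams contain two copies of $H_4$. By $(*)$, $x$ and $y$ are
joined by dashed edges to the two omitted nodes. So $z$ fills the other three
columns, and it is joined to both copies. Say $z$ is joined to $s$. For the path
$1\ed52-3-4\ed55$, columns $4$ and $2$ and Lemma~\ref{lem:cells}(b) give
$z\perp N$, which is false. Number the fork $1\ed52-3$, with $4$ and $5$ joined to
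$3$. Column $1$ shows that $z\perp3$ and that $z$ is not joined to both $4$ and
$5$. So $z$ is joined to $1$ or $2$, and column $3$ shows that $\{1,2,z,s\}$ is
$H_4$. Its triangle lies in $\{4,5,x,y\}$ and so has a dashed edge, a
contradiction.

\step{Case 5: $B=\{x,y,z\}$ and $N$ is $1\ed52-3-4\ed p5$, with $p=3$ or $4$.}
Put $H=\{1,2,3,4\}$. By $(*)$, $x\perp H$, the edge $x5$ is dashed, and $y,z$ are
joined to $H$. We claim that \emph{$p=3$, and one of $y,z$ is joined to $N$ only by
a simple edge to $4$}. Suppose not.

A node that covers a cell in column $4$ and is joined to $\{1,2,3\}$ forms an $H_4$
with it, and covers only one cell there. If both $y$ and $z$ did this, the triangle
of $\{1,2,3,y\}$ would contain $x5$. So we may assume $y\perp\{1,2,3\}$. Then $y$
is joined to $4$ and, by our supposition, is not compatible with $\{3,4,5\}$. Hence
$z$ fills columns $1$ and $2$. Since $\widetilde B_3$ is excluded, $y$ covers a
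cell $(t,3)$ only if $y\ed54$ and $y\perp\{5,s\}$; the same holds with $s,t$
exchanged. So $z$ covers a cell in column $3$.

These three columns show that the edges from $z$ to $N$ are simple, and that they
go to $\{1\}$, $\{2\}$, $\{3\}$ or $\{1,3\}$. The last two require $p=3$. In this
order, $q_N(z)$ equals
\[
10.59,\ \ 16.94,\ \ 8.78,\ \ 39.9\quad(p=3);\qquad\qquad \ph,\ \ 2\ph\quad(p=4).
\]
All these numbers lie in $\QQ(\sqrt5)$.

Suppose the edges from $z$ to $S$ are simple, with $z-s$. Then $q_N(z)+2$ equals
$2/(4-\gamma^2)$ with $m\ge7$, or $2/(2-\gamma)$. To lie in $\QQ(\sqrt5)$ this
requires $m=10$ or $m=5$ respectively, and then $q_N(z)=2\ph$. So $p=4$ and $z-2$.
Now $H'=\{1,2,z,s\}$ is $H_4$, and its triangle must be $\{4,5,y\}$.
Lemma~\ref{lem:tau}(b) gives
$c_{ty}^2=\tau_{H'}(t)\,\tau_{\{4,5\}}(y)\ge11.7\cdot0.618>4$. But $y$ fills column
$4$, since $z$ is not compatible with $\{1,2,3\}$. So $ty$ is not dashed, a
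contradiction.

Suppose instead that $zs$ is multiple. By column $1$, $z$ is joined in $N$ only to
$1$ or only to $2$. It is not compatible with $\{1,2,s\}$, so $y$ covers $(t,3)$.
Then $H'=\{y,4,3,2\}$ is $H_4$, with neighbours $1,5,t$ and triangle $\{s,x,z\}$.
So $z-1$, and this is the only edge from $1$ to that triangle. As
$\tau_{H'}(1)=11.71$, this contradicts \eqref{eq:single}. The claim is proved.

So let $p=3$, and let $y-4$ be the only edge from $y$ to $N$. Then
$\tau_S(y)=q_N(y)=2\ph$. By \eqref{eq:edge}, either $m=5$, or $y$ is joined to only
one node $s\in S$ and $c_{ys}^2=\ph^2(4-\gamma^2)$. For $m\ge6$ the solutions are
$m=6$ with $y\ed5s$, and $m=10$ with $y-s$.

If $m=5$, then $H$ has a key $w$, with triangle $\{s,t,x\}$. As $x5$ is dashed,
$w\in\{y,z\}$. So $w$ is a bad neighbour of $S$, and it is of kind II or III with
$\{a,b\}=S$. These give $\tau_S(w)=0.894$ and $2\ph$. But
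$\tau_S(w)=q_N(w)\ge2\ph$, with equality only if $w\perp5$. So $w$ is of kind III
and $w\perp5$. The classes $H,\{5\},\{x\},S,\{w\}$ contradict
Lemma~\ref{lem:sphere}.

If $m=6$, then $\{s,y,4,3\}$ is $H_4$ with neighbours $t,2,5$, so $z\perp3$. Also
$H'=\{s,y,4,5\}$ is $H_4$, with neighbours $t,3,x$ and triangle $\{1,2,z\}$. As
$\tau_{H'}(3)=16.944$, this contradicts \eqref{eq:single}.

Let $m=10$, and put $\tau=\tau_S(x)$. The projections of $x$ and $y$ to the line
$(S\cup H)^\perp$ point the same way and have squares $-\tau$ and $-2\ph^3$. Hence
\[
c_{xy}=\sqrt{2\ph^3\tau}-\ph^2(2c_{xs}+\gamma c_{xt})
\ \ge\ \sqrt{2\ph^3\tau}-\sqrt{2\ph^2(\tau+2)} .
\]
If $x$ is joined in $S$ only to $s$, with label $3,4,5$, then
$c_{xy}=0,\ 1.067,\ 1.487$. For $t$ the values are $0.256,\ 1.430,\ 1.902$. In all
other cases $\tau>13.7$ and $c_{xy}>1.7$. The value $0$ contradicts
Lemma~\ref{lem:sphere}, with classes $H,\{5\},\{x\},S,\{y\}$. The next four values
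belong to no edge. So $c_{xy}>\ph$, and $x$ is joined to both $s$ and $t$, or to
one of them with $c\ge\ph$.

Now use the cells of $H$, whose triangle is $T=\{s,t,x\}$. The node $y$ covers
neither $(1,s)$ nor any cell of column $t$, and $5$ covers cells only in column
$x$. So $z$ covers all these cells. Thus $z$ is joined to $3$ or $4$, and it is
compatible with $\{2,3,4,x,s\}$ and with $\{2,3,4,x,t\}$. Recall that $z$ is joined
to $S$. If $x$ is joined to both $s$ and $t$, it follows that $z\perp x$ and that
the edges from $z$ to $S$ are simple. Then $q_T(z)\le(8+4\gamma)/7$. Otherwise $z$
is joined in $T$ only to the node of $S$ unjoined to $x$, with label at most $4$.
Then $q_T(z)\le8/4.4$. Both bounds are below $2\ph\le\tau_H(z)$, a contradiction.
\end{proof}

From now on no label exceeds $5$, so every $H_4$ has a key.

\subsection{The subdiagrams \texorpdfstring{$H_3$ and $B_3$}{H3 and B3}}

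\begin{proposition}\label{prop:rank3}
No subdiagram of type $H_3$ is closed. If no label exceeds $4$, then no subdiagram
of type $B_3$ is closed.
\end{proposition}
\begin{proof}
Let $S=\{1,2,3\}$ be a counterexample. Suppose $x$ fills $V$ and is joined to
$w\in V$. Then $S\cup x$ is Lann\'er, so $x$ lies in a subdiagram
$F\subset S\cup x$ of type $H_3$ or $B_3$, and $F\cup V$ is elliptic. The list of
Lann\'er diagrams gives:
\begin{itemize}
\item[$(\dagger)$] The edge $xw$ is simple and is the only edge from $x$ to $V$. If
$S$ is $H_3$, then $F\cup w$ is $H_4$ or $F_4$, and $w$ is isolated in $V$. If $S$
is $B_3$, then $S\cup x=(3,3,3,4)$.
\end{itemize}

\step{Case 1: $B=\{x\}$.}
As before, at least three nodes of $N$ are joined to $x$. By $(\dagger)$ they are
pairwise disjoint facets of $Q$. But $Q$ is a simple $3$-polytope with six facets,
and has only eight vertices.

\step{Case 2: $B=\{x,y\}$.}
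Here $N$ consists of a triangle $L$ and a dashed edge $nn'$, and there are six
columns. If $S$ is $B_3$, Lemma~\ref{lem:tri}(c) shows that no node covers a whole
row. By Lemma~\ref{lem:cells}, $x$ and $y$ are then both joined to $1$ and $3$,
while $\{1,3,x,y\}$ is elliptic. This is absurd, so $S$ is $H_3$.

Let a node $u\in B$ be joined to $1$ or $2$ and cover $(3,V)$. Suppose it is joined
to some $w\in V$. Then $\{1,2,u,w\}$ is $H_4$, and $w$ is isolated in $V$. So $w$
is an end of $nn'$ or of the path $L$, and it is joined within that diagram to a
node $w'$ by an edge that is not simple. Also $u$ is joined to a node $w''$ of the
other Lann\'er diagram in $N$. The neighbours of this $H_4$ are $3,w',w''$, and
none is a key. Hence $u\perp V$. Two columns together contain a Lann\'er diagram,
so $u$ covers at most one cell in row $3$.

Consequently some node, say $y$, is joined in $S$ only to $3$. If $y$ covers
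$(1,V)$ and is joined to $w\in V$, then $\{2,3,y,w\}$ is $F_4$. As above its
neighbours are $1,w',w''$, so $x\perp3$. Thus, if $x$ were also joined only to $3$,
each node would cover at most one cell in row $1$. So $x$ is joined to $1$ or $2$,
and $y$ covers at least five cells in row $3$. Say $y$ is joined to $n$.

Apply Lemma~\ref{lem:tri}(c) to $y$. In its first alternative, $y$ is compatible
with neither of the two columns containing $n$ and the apex. So $L=\{a,b,c\}$ is a
path, and $y-a\ed5b$. The set $\{b,a,y,n\}$ is not elliptic, for otherwise it would
be an $H_4$ with no key among its neighbours $3,c,n'$. So $x$ covers
$(3,\{a,b,n\})$, and $x\perp\{a,b\}$. Then $y$ covers $(3,\{a,c,n\})$, which gives
$a\perp n$.

By Lemma~\ref{lem:tau}(b), $c_{xc}^2\ge0.894\,\ph>1$. Let $u\in\{a,b\}$ be the
middle of $L$. The edge $cu$ is multiple, so $x$ is not compatible with $\{c,u\}$,
and $y$ fills $\{c,u,n\}$. By $(\dagger)$, $u=b$, the edge $yn$ is simple, and
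$b\perp\{y,n\}$. So $\{b,a,y,n\}$ is $H_4$ after all, a contradiction.

\step{Case 3: $B=\{x,y,z\}$.}
Now $N$ is Lann\'er of order $4$. Let $F=N\sm v$ be $H_3$ or $B_3$. If a node of
$B$ extends $F$ to $H_4$ or $F_4$, the resulting triangle is not contained in $S$,
so some node of $B$ is unjoined to $F$. When $F$ is $H_3$, a node of $B$ unjoined
to $F$ therefore always exists, since column $v$ is covered. For such a node $x$ we
have $c_{xv}^2\ge\tau_S(x)\tau_F(v)$. Unless $N=[5,3,4]$, the choices of $F$ below
make this at least $1.91\ph>\ph^2$, so that $xv$ is dashed.

(i) Suppose $N\sm v$ and $N\sm v'$ are two copies of $H_3$. Then we may assume that
$xv$ and $yv'$ are dashed, so $z$ fills the other two columns $u,u'$. By
$(\dagger)$, a node of $N$ joined to $z$ cannot lie in both, because $N$ is
connected. So we may assume that $z$ is joined to $u$, and
$\{z,u\}\perp\{v,v'\}$. The triangle of the $H_4$ or $F_4$ given by $(\dagger)$
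consists of $v,v'$ and one of $x,y$. It has a dashed edge, a contradiction.

(ii) Suppose $N$ is a cycle $a\ed4b-c\ed pd-a$ with $p=3$ or $4$. We show that some
node of $B$ covers no cell outside column $d$. This is clear if some node is
unjoined to $\{a,b,c\}$. Otherwise, by the remark above, a node $x$ covering a cell
in column $d$ has $x-c$ and $x\perp\{a,b\}$. If $x\perp d$, then $q_N(x)<0.53$. If
$x-d$, then $p=4$ and $q_N(x)=1.78$. Neither is a value of $\tau_S$. So
$c_{xd}\ge\sqrt2$, and $x$ is compatible with no other column.

The same holds for column $c$, with a different node. So the third node $z$ fills
columns $a$ and $b$, which are connected. By $(\dagger)$, $S$ is $B_3$,
$\tau_S(z)=1.914$, and $z$ is joined in $N$ only to $a$ or $b$ or both, simply. But
then $q_N(z)$ is $1.04$ or $4.83$ for $p=3$, and $0.29$ or $1.78$ for $p=4$.

(iii) It remains to treat $N=1'\ed52'-3'\ed44'$, so $S$ is $H_3$. Put
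$S'=\{1',2',3'\}$, and let $x\perp S'$. Then $c_{x4'}\ge\ph$, so $x$ covers nothing
in columns $1'$ and $2'$.

Suppose $S'$ has a good neighbour $y$. It is joined to $3'$, so it too covers
nothing in these columns. Hence $z$ covers them, and so $z$ is joined to $S'$. The
neighbours of the $H_4$ given by $S'\cup y$ are then $4'$, $z$ and a single
$s\in S$, which must be the key. So $ys$ is simple, and $s\ne3$ because $S$ is
closed. But then the edge $1\ed52$ joins the key to its triangle, which does not
happen in kinds I--IV.

So $S'$ is closed. By the cases already treated, $N(S')=S\cup x$ is $[5,3,4]$, and
Lemma~\ref{lem:tau}(b) gives $c_{x4'}=\ph$. Writing $4$ for $x$, we have shown that
\emph{every closed $H_3$ begins an induced path}
\[
1\ed52-3\ed44\ed54'\ed43'-2'\ed51' .
\]
By Proposition~\ref{prop:edge} the edge $44'$ has a good neighbour, say $y$. Put
$S''=\{4,4',y\}$; it has the bad neighbours $3$ and $3'$. If $z$ extended $S''$ to
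$H_4$, the triangle would lie in the elliptic set $\{1,2,1',2'\}$. If one of
$1,2,1',2'$ did, the third neighbour would be joined to it with label $5$, and
there would be no key.

So $S''$ is closed and begins a second such path. Its last five nodes are
$1,2,1',2',z$, with $z$ in the middle. By symmetry we may assume that the edge $12$
is the one between $y$ and $z$. Then neither $y$ nor $z$ is compatible with
$\{1,2\}$, and the cell $(3,1')$ of $S$ is not covered.
\end{proof}

\section{Labels at most four}\label{sec:four}

\begin{proposition}\label{prop:five}
The diagram $\Sigma$ has an edge of label $5$.
\end{proposition}

Suppose, throughout this section, that no label exceeds $4$. Then every Lann\'er
subdiagram is a dashed edge or a cycle, so every induced forest without dashed
edges is elliptic. By Lemma~\ref{lem:tri}(c), if $S$ is a closed $F_4$ or $B_4$
with $|B|=3$, then each node covers cells in at most two columns.

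\begin{lemma}\label{lem:F4}
There is no subdiagram of type $F_4$.
\end{lemma}
\begin{proof}
Let $S$ be one, with $N=\{a,b,c\}$ and $a\ed4b$. A node $w$ covering a cell in row
$1$ is of one of three sorts.
\begin{enumerate}
\item The edge $w1$ is dashed. Then $w$ covers at most two cells, all in row $1$.
\item The node $w$ has ordinary edges to $1$ and $2$. Then $\{w,2,3,4\}$ is $F_4$,
so all edges from $w$ to $N$ are dashed. Thus $w$ covers at most two cells, in rows
$1$ and $2$, and it is not a good neighbour of $ab$.
\item The diagram $S\cup w$ is the Lann\'er cycle.
\end{enumerate}
Row $4$ is symmetric. If a node $w$ of sort (3) were compatible with $ab$, it would
be unjoined to $ab$, since no induced tree has two multiple edges. The face of $ab$
would then be the simplex $S\cup w$. So $ab$ would have no good neighbour, against
Proposition~\ref{prop:edge}.

Hence $(1,c)$ and $(4,c)$ are covered by distinct nodes $y,z$, each covering at
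most two cells. The third node $x$ covers the other eight, so it fills two columns
and is of sort (3). These columns are $a$ and $b$. So $y$ and $z$ each cover two
cells of column $c$ and are of sort (2). Again $ab$ has no good neighbour.
\end{proof}

We now have two rules for subdiagrams without dashed edges.
\begin{itemize}
\item[(T)] A tree with a multiple edge is of type $B_k$.
\item[(C)] A cycle has length $3$ or $4$ and has a multiple edge.
\end{itemize}

\begin{lemma}\label{lem:extend}
There is a multiple edge, and every $B_k$ with $2\le k\le4$ extends to a $B_5$.
\end{lemma}
\begin{proof}
If there were no multiple edge, all Lann\'er subdiagrams would be dashed edges. The
six edges of $P$ at a vertex would then end on six different facets, but only four
are available.

By Propositions~\ref{prop:edge} and~\ref{prop:rank3} and Lemma~\ref{lem:F4}, it
remains to show that no $B_4$ is closed. For a closed $B_4$, rule (C) shows that no
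node covers cells in both rows $1$ and $4$. If $|B|=3$, each of these rows needs
two nodes, which is too many. If $|B|\le2$, a single node covers row $1$. It is
joined to $1$, so it has $\tau>2\ph$, against Lemma~\ref{lem:polygon}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Let $S=\{1,\dots,5\}$ be of type $B_5$. Exactly two nodes $n,n'$, its \emph{ends},
are compatible with it. The other three nodes $x,y,z$ are bad neighbours. Each end
is unjoined to $S$ or is joined to it only by a simple edge to $5$. The Lann\'er
diagram $E\subset S\cup\{n,n'\}$ is therefore the dashed edge $nn'$, or the cycle
$\{5,n,n'\}$ with $n\ed4n'$. Define cells $(s,n)$ and $(s,n')$ as before, the
column now being named by the end it contains. All cells are covered by $x,y,z$,
except for row $5$ when $E$ is a cycle.

Suppose a bad neighbour $w$ is compatible with $S\sm s$ for more than one $s$. Then
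it is joined to exactly two nodes of $S$, by ordinary edges. By (T) and (C) it has
one of the following \emph{types}, named by the set of these $s$:
\[
12:\ w\text{ is joined to }1,2;\qquad 123:\ 1-w-3;\qquad
23,\ 34,\ 45:\ i-w\ed4(i+1).
\]
A node without a type covers cells in at most one row. The same reasoning applies
to the path $S\cup n$ if $n-5$. So a node with a type that is joined to such an end
covers at most one cell in its column.

A node $w$ of type $12$, $123$ or $23$ is joined to an end, because the cycle in
$S\cup w$ is joined to $E$. If that end is joined to $5$, the edge is dashed, by
(C).

\step{Case 1: $E$ is dashed for some $S$.}
There are ten cells. By (T), a node of type $23$ has only dashed edges to the ends,
so it covers at most two cells. A node of type $34$ is also joined to an end. By
(T), the edge is dashed or that end is joined to $5$, so the node covers at most
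three cells.

Suppose every node of type $12$ or $123$ has a dashed edge to an end. Then at least
two nodes are needed for rows $1$ and $2$. Each of them covers at most three cells,
and three only in type $123$. So $x,y$ have type $123$, and $z$ has type $45$.
Extend $2\ed41-x$ to $2\ed41-x-u-v$. If $u=z$, the cycle $\{x,3,4,z\}$ violates
(C). So $u$ is an end, it is unjoined to $S$, and $v=z$. Now $\{x,3,4,z,u\}$
violates (C).

So some $x$ of type $12$ or $123$ has an ordinary edge to an end $n$, and
$n\perp S$.

Let $x$ have type $12$. Then $y,z$ cover the six cells of rows $3,4,5$. This is
possible only if one of them, say $y$, has type $45$, and then $z$ covers row $3$.
The cycles $\{1,2,x\}$ and $\{4,5,y\}$ are joined, so $xy$ is an edge, and it is
dashed by (C). The path $V=\{n,x,2,3,4,5\}$ is a vertex of $P$. For $s=3,4,5$, none
of $1,n',y$ is compatible with $V\sm s$, so $z$ is. Every Lann\'er diagram in
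$V\cup z$ thus contains $3,4,5$, and $\{3,4,5,z\}$ is a cycle. As $\{2,3,4,z\}$ is
elliptic, $z\perp2$ and $z-3$, whence $z\ed45$. As $\{1,2,4,5,z\}$ is elliptic,
$z\perp1$. Now $\{1,2,3,4,z\}$ violates (T).

Let $x$ have type $123$, and put $L=\{1,2,3,x\}$. By (T) and
Lemma~\ref{lem:extend} there is a diagram $S'=2\ed41-x-n-z$ of type $B_5$, whose
last node must be a bad neighbour of $S$. The nodes $3,n'$ are bad neighbours of
$S'$, so its ends are two of $4,5,y$. The edge between two ends is not simple, so
$y$ is an end, and $y\perp\{1,2,x\}$.

Let $k\ge3$ be the first node of $S$ joined to $z$. If $zk$ were ordinary, (C)
applied to $x,3,\dots,k,z,n$ would give $z\ed43$, and $\{1,2,3,z\}$ would violate
(T). So $zk$ is dashed, and $k\ne5$ because $zk$ is joined to $L$. Hence $y$ covers
row $5$, and $y\perp3$. Since $\{y,5\}\perp L$, the edge $y5$ is not dashed. So $y$
has type $45$, the ends of $S'$ are $5$ and $y$, and $\{z,5,y\}$ is a cycle. This
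cycle is joined to $L$, so $k=3$. The bad neighbour $4$ of $S'$ is joined in $S'$
only to $z$, so $z4$ is dashed. The elliptic path $5-z-n$ now has four bad
neighbours $3,4,y,n'$, a contradiction.

\step{Case 2: $E$ is a cycle for every $S$.}
Nodes of types $12$, $123$ and $23$ have a dashed edge to an end. So at least two
nodes are needed for rows $1$ and $2$, and each of these is joined to $1$ or $2$.
If the third node $w$ has type $34$, a good neighbour of $\{1,2,3,w\}$ must
therefore be an end. Thus every node of type $12$, $123$, $23$ or $34$ is joined to
an end.

In each column some node covers two of the rows $1,\dots,4$. It has one of these
four types and is unjoined to that column's end. So we may assume that $x$ and $y$
have these types, that $x$ is joined to $n'$ but not $n$, and that $y$ is joined to
$n$ but not $n'$.

By Lemma~\ref{lem:extend} and symmetry, there is a $B_5$ of the form
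$n'\ed4n-u-v-w$. Its ends $p,p'$ form a cycle with $w$. The nodes $v,w,p,p'$ are
unjoined to $n$ and $n'$, so they lie in $\{1,2,3,4,z\}$, and the cycle contains
$z$. Hence $u=y$. As $yn$ is ordinary, $y$ has type $34$, and so $v=3$. Since
$p,p'\perp v$, we get $\{p,p'\}=\{1,z\}$. But neither $2$ nor $4$ is joined simply
to $1$, so there is no choice for $w$.
\end{proof}

\section{The classification theorem}\label{sec:class}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=0pt,minimum size=13pt,font=\scriptsize},
  l/.style={fill=white,inner sep=1pt,font=\scriptsize}]
\node[v] (n1) at (-0.2,0) {$1$};    \node[v] (n2) at (1.2,0) {$2$};
\node[v] (n3) at (2.2,1.7) {$3$};   \node[v] (n4) at (6,1.7) {$4$};
\node[v] (x) at (7,0) {$x$};        \node[v] (a) at (5.5,0.8) {$a$};
\node[v] (c) at (5.5,-0.8) {$c$};   \node[v] (b) at (4.2,0) {$b$};
\node[v] (z) at (2.8,0.8) {$z$};    \node[v] (y) at (2.8,-0.8) {$y$};
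\draw (n2)--(n3)--(n4)--(x)--(a) (x)--(c);
\draw (n1)--node[l]{$5$}(n2) (a)--node[l]{$5$}(b) (b)--node[l]{$5$}(c);
\draw (n2)--node[l]{$4$}(y) (n2)--node[l]{$4$}(z);
\draw[dashed] (a)--(z)--(y)--(c);
\end{tikzpicture}
\caption{The diagram of $\PP$. Here $c_{za}/2=c_{yc}/2=2\sqrt2+\sqrt{10}$ and
$c_{yz}/2=17+8\sqrt5$.}\label{fig}
\end{figure}

By Propositions~\ref{prop:five}, \ref{prop:edge} and~\ref{prop:rank3}, $\Sigma$ has
an edge of label $5$, and every such edge lies in an $H_4$.

\begin{lemma}\label{lem:kind}
Some $H_4$ has a key of kind I or IV.
\end{lemma}
\begin{proof}
Let $S$ be an $H_4$ with $B=\{x,y,z\}$ and $N=\{a,b,c\}$, whose key $x$ is of kind
II or III. Then $x$ and $c$ are bad neighbours of the edge $a\ed5b$. So we may
assume that this edge extends to an $H_4$ of the form $S'=\{a,b,y,v\}$, with last
node $v$. We have $v\ne z$, since $N(S')$ is not contained in $S$. Neither $x$ nor
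$c$ is a key of $S'$. So $v\in S$ is joined to exactly one other node of $S$,
simply, and that node is the key. Thus $v=4$, the key is $3$, and
$N(S')=\{1,2,z\}$. As $3$ is compatible with the edge $1\ed52$, it is not of kind
II or III.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S=\{1,2,3,4\}$ be an $H_4$ with $B=\{x,y,z\}$ and $N=\{a,b,c\}$, whose key $x$
is of kind I or IV. Then $S'=\{b,a,x,4\}$ is also an $H_4$. Its neighbours are $3$,
$c$ and, say, $z$, so $N'=N(S')=\{1,2,y\}$. Thus $y\perp\{4,x,a,b\}$.
Lemma~\ref{lem:tau}(b) gives
\begin{equation}\label{eq:yc}
c_{yc}^2=\tau_S(y)\,\tau_{\{a,b\}}(c)\ge16.9\cdot0.894,
\end{equation}
so $yc$ is dashed.

Since $S'$ has a key, $N'$ is $(2,4,5)$, $(2,5,5)$ or $(3,3,5)$. The node $3$ is
joined simply to $2$ and is unjoined to $1$, and $q_{N'}(3)=\tau_{S'}(3)=2\ph$. By
Table~\ref{tab} and monotonicity, as in the proof of Lemma~\ref{lem:tri}, the node
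$3$ is a key of $S'$ of kind I or IV. Accordingly, the edges from $y$ to $S$ are
\begin{equation}\label{eq:y}
y\ed42\ \ \text{(kind I)},\qquad\text{or}\qquad 1\ed5y-3\ \ \text{(kind IV)}.
\end{equation}
If both $x$ and $3$ are of kind I, the classes
$\{1,2\},\{y\},\{c\},\{a,b\},\{3,4,x\}$ contradict Lemma~\ref{lem:sphere}. So,
replacing $S$ by $S'$ if necessary, we may assume that $x$ is of kind IV.

Now $\{b,c,x,4\}$ is an $H_4$ as well, with neighbours $3,a,y$. The same argument
shows that $z\perp\{4,x,b,c\}$, that $za$ is dashed, and that $z$ is joined to $S$
in one of the two ways \eqref{eq:y}. If $1\ed5y-3$, then $\{1,y,3,4\}$ is an $H_4$
with neighbours $2,x,c$, and its triangle $\{z,a,b\}$ has a dashed edge. This is
impossible, so $y\ed42$. By symmetry $z\ed42$.

The value $c_{yc}=c_{za}$ is given by \eqref{eq:yc}. We now know the Gram matrix of
the basis $S\cup N$ of $\RR^{6,1}$, and the products of $x,y,z$ with this basis. So
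the whole Gram matrix is determined, and it is that of Figure~\ref{fig}. By
Proposition~\ref{prop:vin} there is at most one polytope up to isometry, and $\PP$
is one.
\end{proof}

\section{Assumptions}

The uniqueness proof uses three published inputs: Vinberg's theory
(Proposition~\ref{prop:vin}), the lists of elliptic, parabolic and Lann\'er
diagrams, and the description of simple polytopes with few facets
(Proposition~\ref{prop:gale}). The existence of $\PP$ is quoted from
\cite{Bug,Bur}. No result of \cite{Mc} is used, nor any classification of
hyperbolic Coxeter polytopes other than Lann\'er's.

\begin{thebibliography}{99}

\bibitem{Al} D.~Allcock, \emph{Infinitely many hyperbolic Coxeter groups through
dimension 19}, Geom. Topol. \textbf{10} (2006), 737--758.

\bibitem{Bo} R.~Borcherds, \emph{Coxeter groups, Lorentzian lattices, and K3
surfaces}, Internat. Math. Res. Notices (1998), 1011--1031.

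\bibitem{Bug} V.~O. Bugaenko, \emph{Groups of automorphisms of unimodular
hyperbolic quadratic forms over the ring $\mathbb Z[(\sqrt5+1)/2]$}, Moscow Univ.
Math. Bull. \textbf{39} (1984), 6--14.

\bibitem{Bur} A.~Burcroff, \emph{Near classification of compact hyperbolic Coxeter
$d$-polytopes with $d+4$ facets and related dimension bounds}, European J. Combin.
(2024); arXiv:2201.03437.

\bibitem{Es94} F.~Esselmann, \emph{\"Uber kompakte hyperbolische Coxeter-Polytope
mit wenigen Facetten}, Universit\"at Bielefeld, 1994.

\bibitem{Es96} F.~Esselmann, \emph{The classification of compact hyperbolic Coxeter
$d$-polytopes with $d+2$ facets}, Comment. Math. Helv. \textbf{71} (1996),
229--242.

\bibitem{FT} A.~Felikson and P.~Tumarkin, \emph{On compact hyperbolic Coxeter
$d$-polytopes with $d+4$ facets}, Trans. Moscow Math. Soc. \textbf{69} (2008);
arXiv:math/0510238.

\bibitem{FT0} A.~Felikson and P.~Tumarkin, \emph{On hyperbolic Coxeter polytopes
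with mutually intersecting facets}, J. Combin. Theory Ser. A \textbf{115} (2008);
arXiv:math/0604248.

\bibitem{FT1} A.~Felikson and P.~Tumarkin, \emph{Coxeter polytopes with a unique
pair of non-intersecting facets}, J. Combin. Theory Ser. A \textbf{116} (2009);
arXiv:0706.3964.

\bibitem{Gr} B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Springer, 2003.

\bibitem{Ka} I.~M. Kaplinskaja, \emph{Discrete groups generated by reflections in
the faces of simplicial prisms in Lobachevskian spaces}, Math. Notes \textbf{15}
(1974), 88--91.

\bibitem{La} F.~Lann\'er, \emph{On complexes with transitive groups of
automorphisms}, Comm. S\'em. Math. Univ. Lund \textbf{11} (1950), 1--71.

\bibitem{MZ4} J.~Ma and F.~Zheng, \emph{Compact hyperbolic Coxeter four-dimensional
polytopes with eight facets}, J. Algebraic Combin. (2024).

\bibitem{MZ5} J.~Ma and F.~Zheng, \emph{Compact hyperbolic Coxeter five-dimensional
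polytopes with nine facets}, Transform. Groups (2023).

\bibitem{Mc} J.~Mcleod, \emph{Compact hyperbolic Coxeter six-dimensional polytopes
with ten facets}, arXiv:2608.02894 (2026).

\bibitem{Tu} P.~Tumarkin, \emph{Compact hyperbolic Coxeter $n$-polytopes with $n+3$
facets}, Electron. J. Combin. \textbf{14} (2007), R69.

\bibitem{Vi84} E.~B. Vinberg, \emph{The absence of crystallographic groups of
reflections in Lobachevsky spaces of large dimension}, Trudy Moskov. Mat. Obshch.
\textbf{47} (1984), 68--102.

\bibitem{Vi85} E.~B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math.
Surveys \textbf{40} (1985), 31--75.

\end{thebibliography}

\end{document}
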